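\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}^{n}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Weighted bounds in a Dunkl setting]{A short proof of weighted bounds for fundamental harmonic analysis operators in a Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20 (primary), 42B25, 33C52 (secondary)}
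\keywords{Dunkl Laplacian, negative multiplicity, maximal operator, square function, multiplier, Riesz transform, Lusin area integral, Calder\'on-Zygmund operator}

\begin{abstract}
We give a short proof of the theorem of Castro and Szarek on weighted $L^p$ and weak type $(1,1)$ bounds for the heat maximal operator, $g$-functions, Lusin area integrals, Riesz transforms and Laplace and Laplace-Stieltjes multipliers of the $\mathbb{Z}_2^n$ Dunkl Laplacian, for all multiplicities greater than $-1/2$. Every derivative of the heat kernel is controlled by one estimate in a complex strip, and the standard estimates need to be checked for only one kernel.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS} Castro and Szarek established weighted $L^p$ and weak type $(1,1)$ bounds for six families of operators attached to the Dunkl Laplacian with reflection group $\mathbb{Z}_2^n$. A distinctive feature of their theorem is that the multiplicities may be negative. Here we give a short proof of that theorem, for the same operators, multiplicities and weights.

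Fix $n\ge1$ and $\lambda\in(-1/2,\infty)^n$, and let $\sigma_j$ change the sign of the $j$th coordinate in $\RR$. The underlying measure, the commuting Dunkl operators and the Dunkl Laplacian are
\[
dw(x)=\prod_{j=1}^n|x_j|^{2\lambda_j}dx,\qquad
T_jf(x)=\partial_{x_j}f(x)+\lambda_j\frac{f(x)-f(\sigma_jx)}{x_j},\qquad
\Delta_\lambda=-\sum_{j=1}^nT_j^2 .
\]

For nonnegative multiplicities, unweighted bounds for maximal operators and first order Riesz transforms can be found in Thangavelu and Xu \cite{TX} and Amri and Sifi \cite{AS}. The proof in \cite{CS} follows the method of \cite{BCN,CS0}, which was used again in \cite{NSS}. The heat kernel is split into parity components, these are written as sums of Schl\"afli type integrals and differentiated explicitly, and six kernels are then estimated in turn. The area integrals require the most work, since their kernels contain the density of $w$. For nonnegative multiplicities other heat kernel estimates have become available since then. Anker, Ben Salem, Dziuba\'nski and Hamda \cite{ABDH} treated the product case. Anker, Dziuba\'nski and Hejna \cite[Section 4]{ADH} obtained Gaussian bounds for the derivatives, in terms of the distance between orbits, for every reflection group. Their proof rests on R\"osler's representation of the Dunkl kernel by probability measures, which fails for negative multiplicities.

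Our proof is based on two observations. First, the heat kernel is entire in the space variables, and the classical bound for Bessel functions gives its size in every complex strip. By Cauchy's inequality and the maximum principle, this size is preserved by ordinary and Dunkl derivatives. Thus no derivative has to be computed, and the sign of $\lambda_j$ plays no role. Second, both the $g$-functions and the area integrals are dominated by square functions in which the average over a ball is replaced by the supremum. The kernel of such a square function does not contain the density of $w$. Moreover, the kernels of the Riesz transforms and Laplace multipliers are obtained from it by applying linear functionals.

The ingredients have antecedents. The form of Proposition~\ref{pro:heat} is modeled on \cite{ADH}. Cauchy's formula is a familiar tool for bounding time derivatives of heat kernels, see \cite{Dav}. Placing a supremum inside a square function is an idea of Peetre \cite{Pe}; see \cite{BBD,DHL} for operators with Gaussian bounds. The splitting into orthants that we use is a variant of the parity decomposition in \cite{CS}, and appears for general groups as chamber lifting in \cite{CLWW,HLLSW}. We take for granted the Plancherel theorem, classical formulas for Bessel functions, and the general weighted theory on spaces of homogeneous type (Theorem A), on which \cite{CS} relies as well. No lemma of \cite{CS} and no kernel estimate from the other papers above is used.

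Section~\ref{sec:main} states the theorem, reduces it to two auxiliary operators, and closes with a consequence for the Poisson semigroup. The $L^2$ bounds are proved in Section~\ref{sec:L2}, and the kernel estimates in Section~\ref{sec:ker}.

\textbf{Notation.}
We put $\N=\{0,1,\ldots\}$ and use multi-index notation, in particular $T^M=T_1^{M_1}\cdots T_n^{M_n}$. Let $X=[0,\infty)^n$. For $x,y\in\RR$, $\eps\in\{-1,1\}^n$ and $r>0$ we write
\begin{align*}
x^+&=(|x_1|,\ldots,|x_n|), & \eps x&=(\eps_1x_1,\ldots,\eps_nx_n),\\
\rho(x,y)&=|x^+-y^+|, & V(x,r)&=r^n\prod_{j=1}^n(|x_j|+r)^{2\lambda_j}.
\end{align*}
The orbit distance $\rho$ satisfies the triangle inequality, and $\rho(x,y)\le|x-y|$. The Muckenhoupt classes of $(X,dw,|\cdot|)$ are denoted by $A_p^{\lambda,+}$; they are the same for the closed and the open orthant. Bounded functions with compact support form the space $L_c^\infty$. The symbols $\lesssim$ and $\simeq$ mean inequality and comparability up to constants independent of the functions and variables involved.

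\section{Preliminaries and main results}\label{sec:main}

Let $J_\nu$ and $I_\nu$ be the Bessel and modified Bessel functions of the first kind. For $\kappa>-1/2$ consider the entire function
\[
E_\kappa(u)=\frac{I_{\kappa-1/2}(u)}{u^{\kappa-1/2}}+u\,\frac{I_{\kappa+1/2}(u)}{u^{\kappa+1/2}} .
\]
The even entire function $u^{-\nu}J_\nu(u)$ is $O\big((1+|u|)^{-\nu-1/2}e^{|\im u|}\big)$ on $\C$, by Hankel's asymptotic formula in the half-plane $\re u\ge0$, see \cite[\S7.21]{Wat}. Replacing $u$ by $iu$ we get
\begin{equation}\label{E}
|E_\kappa(u)|\lesssim(1+|u|)^{-\kappa}e^{|\re u|},\qquad u\in\C .
\end{equation}

The functions $\psi_\xi(x)=\prod_jE_{\lambda_j}(ix_j\xi_j)$ satisfy $T_j\psi_\xi=i\xi_j\psi_\xi$. The Dunkl transform
\[
Df(\xi)=2^{-n}\int_{\RR}\overline{\psi_\xi(x)}f(x)\,dw(x)
\]
is unitary on $L^2(dw)$, with $D^{-1}f(x)=Df(-x)$; see \cite{deJ} and, for negative multiplicities, take tensor products in \cite[Proposition 1.3]{NS}. The heat semigroup $\WW_tf=D^{-1}(e^{-t|\xi|^2}Df)$ is given by
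\begin{equation}\label{Wint}
\WW_tf(x)=\int_{\RR}\G_t(x,y)f(y)\,dw(y),
\end{equation}
where, by Weber's integral \cite[\S13.31]{Wat},
\begin{equation}\label{G}
\begin{split}
\G_t(x,y)&=4^{-n}\int_{\RR}e^{-t|\xi|^2}\psi_\xi(x)\overline{\psi_\xi(y)}\,dw(\xi)\\
&=\prod_{j=1}^n\frac{1}{2(2t)^{\lambda_j+1/2}}\exp\Big(-\frac{x_j^2+y_j^2}{4t}\Big)E_{\lambda_j}\Big(\frac{x_jy_j}{2t}\Big).
\end{split}
\end{equation}
By \eqref{E}, the integrals in $\xi$ defining $\G_t(x,y)$ and $\WW_tf(x)$, $f\in L^2(dw)$, converge locally uniformly for $x\in\C^n$ and $\re t>0$. We may therefore differentiate under the integral sign, which gives
\begin{equation}\label{heat}
\partial_t\G_t(x,y)=\sum_{j=1}^nT_{j,x}^2\G_t(x,y),\qquad
T^M\WW_tf=D^{-1}\big((i\xi)^Me^{-t|\xi|^2}Df\big).
\end{equation}

The operators studied in \cite{CS} are the following. In (2) and (6) we assume $K\in\N$, $M\in\N^n$ and $K+|M|>0$.
\begin{itemize}
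\item[(1)] The maximal operator $\WW_*f=\sup_{t>0}|\WW_tf|$.
\item[(2)] The mixed $g$-functions
\[
g_{K,M}f(x)=\Big(\int_0^\infty t^{2K+|M|-1}\big|\partial_t^KT^M\WW_tf(x)\big|^2dt\Big)^{1/2}.
\]
\item[(3)] The Laplace transform type multipliers $\mathcal M_{\mathfrak m}f=D^{-1}(\mathfrak mDf)$, with
\[
\mathfrak m(\xi)=|\xi|^2\int_0^\infty e^{-t|\xi|^2}\Phi(t)\,dt,\qquad \Phi\in L^\infty(0,\infty).
\]
\item[(4)] The Laplace-Stieltjes transform type multipliers $\mathcal M_{\mathfrak m}$, with $\mathfrak m(\xi)=\int e^{-t|\xi|^2}d\nu(t)$ for a complex Borel measure $\nu$ on $(0,\infty)$.
\item[(5)] The Riesz transforms
\[
R_Mf=T^MD^{-1}\big(|\xi|^{-|M|}Df\big)=D^{-1}\big((i\xi)^M|\xi|^{-|M|}Df\big),\qquad M\in\N^n\setminus\{0\},
\]
initially defined when $Df\in C_c^\infty(\RR\setminus\{0\})$.
\item[(6)] The mixed Lusin area integrals
\[
S_{K,M}f(x)=\bigg(\int_0^\infty\!\!\int_{|z-x|<\sqrt t}t^{2K+|M|-1}\big|\partial_t^KT^M\WW_tf(z)\big|^2
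\frac{dw(z)\,dt}{w\big(x+(-\sqrt t,\sqrt t)^n\big)}\bigg)^{1/2}.
\]
\end{itemize}
On weighted spaces, (1), (2) and (6) are defined through \eqref{Wint}. We check below that this makes sense.

\begin{thm}[{\cite[Theorem 2.1]{CS}}]\label{thm:main}
Let $\lambda\in(-1/2,\infty)^n$ and $1\le p<\infty$. Let $W$ be a weight on $\RR$, invariant under $\sigma_1,\ldots,\sigma_n$, whose restriction to $X$ belongs to $A_p^{\lambda,+}$. Then the operators \emph{(1)}, \emph{(2)}, \emph{(6)} are bounded on $L^p(\RR,Wdw)$ if $p>1$, and from $L^1(\RR,Wdw)$ to $L^{1,\infty}(\RR,Wdw)$ if $p=1$. The operators \emph{(3)}--\emph{(5)} extend to bounded linear operators between the same spaces.
\end{thm}

We refer to these inequalities, for all such $p$ and $W$, as the \emph{weighted bounds}.

We begin with the general theory. The quotient $(|x_j|+sr)/(|x_j|+r)$ lies between $1$ and $s$. Hence, with $a=\sum_j\min(1,1+2\lambda_j)>0$ and $b=\sum_j\max(1,1+2\lambda_j)$,
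\begin{equation}\label{dbl}
V(x,sr)\le(s^a+s^b)V(x,r),\qquad r,s>0.
\end{equation}
Integrating over cubes, one variable at a time, shows that the ball in $X$ with center $x$ and radius $r$ has measure comparable to $V(x,r)$. Thus $(X,dw,|\cdot|)$ is a space of homogeneous type.

Let $Y$ be $X$ or $\RR$, and let $\B$ be a Banach space. A $\B$-valued kernel $\K(x,y)$, defined for $x,y\in Y$ with $\rho=\rho(x,y)>0$, is called \emph{standard} if
\begin{align}
\|\K(x,y)\|_\B&\lesssim\frac1{V(x,\rho)},\label{gr}\\
\|\K(x,y)-\K(x',y')\|_\B&\lesssim\frac{\delta}{\rho\,V(x,\rho)}
\quad\text{whenever }\delta=|x-x'|+|y-y'|\le\rho/2.\label{sm}
\end{align}
A bounded linear map $\mathcal U\colon L^2(Y,dw)\to L^2(Y,dw;\B)$ is a \emph{Calder\'on-Zygmund operator on $Y$} if, for some standard kernel and all $f\in L_c^\infty(Y)$,
\begin{equation}\label{assoc}
\mathcal Uf(x)=\int_Y\K(x,y)f(y)\,dw(y)\qquad\text{for a.e. $x$ with }\rho(x,\supp f)>0.
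\end{equation}
On $X$ we have $\rho(x,y)=|x-y|$, so there this is the usual notion. The next result is valid on spaces of homogeneous type in general. See \cite[Chapter I]{StT} for (i), and \cite{RRT,RT} or the formulation in \cite[Theorem 3.2]{ST} for (ii).

\begin{thmA}
Let $1\le p<\infty$ and $U\in A_p^{\lambda,+}$.
\begin{itemize}
\item[(i)] The Hardy-Littlewood maximal operator of $(X,dw,|\cdot|)$ is bounded on $L^p(Udw)$ if $p>1$, and from $L^1(Udw)$ to $L^{1,\infty}(Udw)$ if $p=1$.
\item[(ii)] If $\mathcal U$ is a Calder\'on-Zygmund operator on $X$, then the same inequalities hold for $f\mapsto\|\mathcal Uf\|_\B$, $f\in L_c^\infty(X)$. The constants depend on $\mathcal U$ and $\B$ only through the $L^2$ norm of $\mathcal U$ and the constants in \eqref{gr} and \eqref{sm}.
\end{itemize}
\end{thmA}

Both parts carry over to $\RR$, because $w$ and $W$ are reflection invariant. The function
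\[
f^*(x)=\sup_{r>0}\frac1{V(x,r)}\int_{\rho(x,y)<r}|f(y)|\,dw(y)
\]
is comparable to the Hardy-Littlewood maximal function on $X$ of $\sum_\eps|f(\eps\,\cdot)|$, evaluated at $x^+$. So $f\mapsto f^*$ satisfies the weighted bounds. A Calder\'on-Zygmund operator $\mathcal U$ on $\RR$ is the sum of the $4^n$ operators $f\mapsto\chi_{\eps X}\,\mathcal U(\chi_{\eps'X}f)$. Once the orthants are identified with $X$, these are Calder\'on-Zygmund operators on $X$, with kernels $\K(\eps x,\eps'y)$. So $f\mapsto\|\mathcal Uf\|_\B$ satisfies the weighted bounds for $f\in L_c^\infty(\RR)$.

All our estimates are expressed through the function
\[
H_r(x,y)=\frac{e^{-\rho(x,y)/r}}{V(x,r)} .
\]

\begin{lem}\label{lem:H}
There is $C=C(\lambda)$ such that, for $x,x',y,y'\in\RR$ and $r>0$,
\begin{itemize}
\item[(a)] $H_r(x',y')\le e^{C(\rho(x,x')+\rho(y,y'))/r}H_r(x,y)$;
\item[(b)] $\int_{\RR}H_r(x,y)|f(y)|\,dw(y)\lesssim f^*(x)$;
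\item[(c)] $\|r^{-k}H_r(x,y)\|_{L^q(dr/r)}\lesssim\rho^{-k}/V(x,\rho)$ if $\rho=\rho(x,y)>0$, $k=0,1$ and $q=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) holds because $\log H_r(x,y)$ is a Lipschitz function of $(x^+,y^+)$ with constant $C/r$. For (b), write $e^{-\rho/r}=\int_0^\infty\chi_{\{\rho<sr\}}e^{-s}ds$. By \eqref{dbl}, the integral in (b) is then at most $f^*(x)\int_0^\infty(s^a+s^b)e^{-s}ds$. For (c), put $s=\rho/r$. By \eqref{dbl},
\[
r^{-k}H_r(x,y)\le\frac{s^k(s^a+s^b)e^{-s}}{\rho^k\,V(x,\rho)},
\]
and the numerator belongs to $L^q(ds/s)$ since $a>0$.
\end{proof}

The following bound is derived in Section~\ref{sec:ker} from \eqref{E}, \eqref{G} and Lemma~\ref{lem:H}(a).

\begin{pro}\label{pro:heat}
For all $M,\alpha,\beta\in\N^n$,
\[
\big|\partial_x^\alpha\partial_y^\beta T_x^M\G_{r^2}(x,y)\big|\lesssim r^{-|M|-|\alpha|-|\beta|}H_r(x,y),\qquad x,y\in\RR,\quad r>0.
\]
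\end{pro}

Let $f\in L^p(Wdw)$, with $p$ and $W$ as in Theorem~\ref{thm:main}. Then $f^*(x_0)<\infty$ for some $x_0$. When $(x,r)$ stays in a compact subset of $\RR\times(0,r_0]$, we have $H_r(x,y)\lesssim H_{r_0}(x_0,y)$ uniformly in $y$. By Proposition~\ref{pro:heat}, the heat equation in \eqref{heat} and Lemma~\ref{lem:H}(b), formula \eqref{Wint} therefore defines a smooth function of $(x,t)$, and ordinary and Dunkl derivatives may be taken under the integral sign.

For $M\in\N^n$ put
\[
Q_r^Mf=r^{|M|}T^M\WW_{r^2}f,\qquad Q_r^M(x,y)=r^{|M|}T_x^M\G_{r^2}(x,y).
\]
On $L^2(dw)$ the operator $Q_r^M$ is the Dunkl multiplier with symbol $(ir\xi)^Me^{-r^2|\xi|^2}$. Proposition~\ref{pro:heat} and Lemma~\ref{lem:H}(a),(b) give, for all $v\in\RR$,
\begin{gather}
|Q_r^M(x+rv,y)|+r\,|\nabla_{x,y}Q_r^M(x+rv,y)|\lesssim e^{C|v|}H_r(x,y),\label{key}\\
|Q_r^Mf(x+rv)|\lesssim e^{C|v|}f^*(x).\label{max}
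\end{gather}

We now define the two auxiliary operators. Let $\Omega$ be the closed unit ball of $\RR$, and let $\B_q=L^q\big((0,\infty),dr/r;C(\Omega)\big)$, $q=1,2$. For $M\ne0$ and $\phi\in L^\infty(0,\infty)$ set
\[
\mathcal Q_Mf(x)=\big\{Q_r^Mf(x+rv)\big\}_{r>0,\,v\in\Omega},\qquad
\mathcal T_{M,\phi}f=\lim_{k\to\infty}\int_{1/k}^k\phi(r)\,Q_r^Mf\,\frac{dr}r,
\]
the limit being taken in $L^2(dw)$. The square function mentioned in the introduction is
\[
\mathcal S_Mf(x)=\|\mathcal Q_Mf(x)\|_{\B_2}=\Big(\int_0^\infty\sup_{|z-x|\le r}|Q_r^Mf(z)|^2\,\frac{dr}r\Big)^{1/2}.
\]
The next two statements are proved in Sections~\ref{sec:L2} and \ref{sec:ker}, respectively.

\begin{pro}\label{pro:L2}
Let $M\ne0$ and $\phi\in L^\infty(0,\infty)$. Then $\mathcal T_{M,\phi}$ is well defined and bounded on $L^2(dw)$, and $\mathcal Q_M$ is bounded from $L^2(dw)$ to $L^2(dw;\B_2)$.
\end{pro}

\begin{pro}\label{pro:ker}
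The kernel $\K_M(x,y)=\{Q_r^M(x+rv,y)\}_{r>0,\,v\in\Omega}$ is standard on $\RR$, both as a $\B_1$-valued and as a $\B_2$-valued kernel.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $\mathcal Q_M$ and $\mathcal T_{M,\phi}$ are Calder\'on-Zygmund operators on $\RR$, with the kernels
\[
\K_M(x,y)\in\B_2\qquad\text{and}\qquad\int_0^\infty\phi(r)\,Q_r^M(x,y)\,\frac{dr}r .
\]
The second kernel is the image of $\K_M$ under the functional $F\mapsto\int_0^\infty\phi(r)F(r,0)\,dr/r$, which is bounded on $\B_1$. Hence both kernels are standard. If $f\in L_c^\infty$ and $\rho(x,\supp f)>0$, then $\int\|\K_M(x,y)\|_{\B_q}|f(y)|\,dw(y)<\infty$ for $q=1,2$, by \eqref{gr}. So \eqref{assoc} follows in both cases from Fubini's theorem and dominated convergence. The $L^2$ bounds are given by Proposition~\ref{pro:L2}.

Consequently, $\mathcal S_M$ and $\mathcal T_{M,\phi}$ satisfy the weighted bounds on $L_c^\infty$. Given $f\in L^p(Wdw)$, let $f_k(y)=f(y)$ if $|y|\le k$ and $|f(y)|\le k$, and $f_k(y)=0$ otherwise. Then $f_k\to f$ in $L^p(Wdw)$, and also in $L^2(dw)$ if $f\in L^2(dw)$. Thus $\mathcal T_{M,\phi}$ has a bounded extension consistent with its $L^2$ definition. Further, by \eqref{key} and dominated convergence, $Q_r^Mf_k\to Q_r^Mf$ uniformly on $x+r\Omega$ for all $x$ and $r$. Fatou's lemma gives $\mathcal S_Mf\le\liminf_k\mathcal S_Mf_k$, and a second application of it gives the weighted bounds for $\mathcal S_Mf$.

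It remains to compare (1)--(6) with $f^*$, $\mathcal S_M$ and $\mathcal T_{M,\phi}$.

\emph{Operators \textup{(1)} and \textup{(4)}.} By \eqref{max} with $M=0$ and $v=0$ we have $\WW_*f\lesssim f^*$. The multiplier (4) equals $\int\WW_tf\,d\nu(t)$ on $L^2(dw)$. This formula defines its extension, which is dominated by $\|\nu\|\,\WW_*f$.

\emph{Operators \textup{(2)} and \textup{(6)}.} By the heat equation,
\[
t^{K+|M|/2}\,\partial_t^KT^M\WW_tf=\sum_{L\in\N^n,\,|L|=K}\frac{K!}{L!}\,Q_{\sqrt t}^{M+2L}f,
\]
and here $M+2L\ne0$. The ball in (6) is contained in the cube whose measure appears in the denominator. Hence, substituting $t=r^2$, we get
\[
g_{K,M}f(x)+S_{K,M}f(x)\lesssim\sum_{|L|=K}\mathcal S_{M+2L}f(x).
\]

\emph{Operators \textup{(3)} and \textup{(5)}.} We compare symbols. The multiplier (3) equals $\sum_{j=1}^n\mathcal T_{2e_j,\phi}$, where $\phi(r)=-2\Phi(r^2)$ and $e_j$ is the $j$th coordinate vector. Since
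\[
\int_0^\infty r^{|M|}e^{-r^2|\xi|^2}\,\frac{dr}r=\frac{\Gamma(|M|/2)}{2\,|\xi|^{|M|}},
\]
we also have $R_M=\mathcal T_{M,\phi}$ with $\phi\equiv2/\Gamma(|M|/2)$.
\end{proof}

We close this section with two comments. First, the intermediate result \cite[Theorem 2.3]{CS}, on the Calder\'on-Zygmund structure of six Bessel-type operators, is bypassed here rather than reproved. Second, the factor $e^{C|v|}$ in \eqref{key} lets us recover the weighted bounds of \cite[Theorem 2.7]{CS} as well. They concern the Poisson semigroup
\[
\mathbb P_tf=\frac1{\sqrt\pi}\int_0^\infty\WW_{(t/s)^2}f\;e^{-s^2/4}\,ds .
\]

\begin{cor}
If $K+|M|>0$, then the weighted bounds hold for
\[
S_{P,K,M}f(x)=\bigg(\int_0^\infty\!\!\int_{|z-x|<t}t^{2K+2|M|-1}\big|\partial_t^KT^M\mathbb P_tf(z)\big|^2
\frac{dw(z)\,dt}{w\big(x+(-t,t)^n\big)}\bigg)^{1/2}.
\]
\end{cor}

\begin{proof}
For $k=1,2,\ldots$ and $L\neq 0$, define $\mathcal S_L^{(k)}$ like $\mathcal S_L$, but with $k\Omega$ in place of $\Omega$. The size of $v$ enters the proofs of Propositions~\ref{pro:L2} and \ref{pro:ker} only through \eqref{key} and \eqref{max}. Hence $\mathcal S_L^{(k)}$ satisfies the weighted bounds with constants $O(e^{2Ck})$. By the chain rule and the heat equation, $t^{K+|M|}\partial_t^KT^M\mathbb P_tf$ is a finite linear combination of the integrals
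\[
\int_0^\infty Q_{t/s}^Lf\;s^{|M|}e^{-s^2/4}\,ds,\qquad L\ne0.
\]
Differentiation under the integral sign is justified by \eqref{key} and Lemma~\ref{lem:H}(b), applied at a point where $f^*$ is finite. Minkowski's inequality and the substitution $t=sr$ now give
\[
S_{P,K,M}f\lesssim\sum_L\sum_{k\ge1}e^{-k^2/8}\,\mathcal S_L^{(k)}f .
\]
For $p>1$ we sum the norms. For $p=1$ we use the inclusion $\{\sum_kF_k>\tau\}\subset\bigcup_k\{F_k>2^{-k}\tau\}$.
\end{proof}

\section{$L^2(dw)$-boundedness}\label{sec:L2}

\begin{proof}[Proof of Proposition~\ref{pro:L2}]
Since $M\ne0$, for $q=1,2$ and all $\xi\in\RR$ we have
\begin{equation}\label{symb}
\int_0^\infty\big|(ir\xi)^Me^{-r^2|\xi|^2}\big|^q\,\frac{dr}r\le\int_0^\infty s^{q|M|}e^{-qs^2}\,\frac{ds}s<\infty .
\end{equation}
The case $q=1$ shows that the symbols of the truncated integrals converge boundedly to $\int_0^\infty\phi(r)(ir\xi)^Me^{-r^2|\xi|^2}dr/r$. By the Plancherel theorem, $\mathcal T_{M,\phi}$ exists and is the multiplier with this bounded symbol.

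Next, let $f\in L^2(dw)$ and $s=r/\sqrt2$. Comparing symbols we see that $Q_r^Mf=2^{|M|/2}Q_s^0(Q_s^Mf)$. This holds everywhere, as both sides are continuous. Thus \eqref{max}, applied to $Q_s^0$ with $|v|\le\sqrt2$, yields
\[
\sup_{|z-x|\le r}|Q_r^Mf(z)|\lesssim(Q_s^Mf)^*(x).
\]
Using the $L^2(dw)$ bound for the maximal function, the Plancherel theorem and \eqref{symb} with $q=2$, we obtain
\[
\|\mathcal S_Mf\|_{L^2(dw)}^2\lesssim\int_0^\infty\|(Q_s^Mf)^*\|_{L^2(dw)}^2\frac{ds}s
\lesssim\int_0^\infty\|Q_s^Mf\|_{L^2(dw)}^2\frac{ds}s\lesssim\|f\|_{L^2(dw)}^2 .
\]
Finally, $(x,r)\mapsto Q_r^Mf(x+r\,\cdot)$ is continuous with values in $C(\Omega)$. Hence $\mathcal Q_Mf$ is measurable and belongs to $L^2(dw\,dr/r;C(\Omega))=L^2(dw;\B_2)$.
\end{proof}

\section{Kernel estimates}\label{sec:ker}

\begin{proof}[Proof of Proposition~\ref{pro:heat}]
With $N=n+2\sum_j\lambda_j$ we have
\[
\G_{r^2}(x,y)=r^{-N}\G_1(x/r,y/r),\qquad H_r(x,y)=r^{-N}H_1(x/r,y/r),
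\]
and $T_j$ scales like $\partial_{x_j}$. So we may assume that $r=1$. Since $\G_1$ and $V$ are products over the coordinates, and $\rho(x,y)\le\sum_j\big||x_j|-|y_j|\big|$, we may also assume that $n=1$.

Let $\mathcal A$ be the vector space of entire functions $F(z,\zeta)$ on $\C^2$ such that, for every $h>0$ and some constant $C_{F,h}$,
\begin{equation}\label{strip}
|F(z,\zeta)|\le C_{F,h}\,H_1(\re z,\re\zeta)\qquad\text{whenever }|\im z|,|\im\zeta|\le h.
\end{equation}
It suffices to show that $\mathcal A$ contains $\G_1$ and is preserved by $\partial_z$, $\partial_\zeta$ and the Dunkl operator in $z$.

\noindent\textbf{Step 1: $\G_1\in\mathcal A$.}
Let $|\im z|,|\im\zeta|\le h$, and write $x=\re z$, $y=\re\zeta$ and $\rho=\big||x|-|y|\big|$. Constants may depend on $h$. Since $\re\,(z\pm\zeta)^2\ge\rho^2-4h^2$, \eqref{G} and \eqref{E} give
\[
|\G_1(z,\zeta)|\lesssim(1+|z\zeta|)^{-\lambda}\max_\pm e^{-\re\,(z\pm\zeta)^2/4}
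\lesssim(1+|z\zeta|)^{-\lambda}e^{-\rho^2/4}.
\]
Moreover,
\begin{align*}
1+|z\zeta|&\lesssim(1+|x|)(1+|y|)\le(1+|x|)^2(1+\rho),\\
(1+|x|)^2&\lesssim1+x^2+y^2=1+2|xy|+\rho^2\lesssim(1+|z\zeta|)(1+\rho)^2 .
\end{align*}
Therefore, whatever the sign of $\lambda$,
\[
|\G_1(z,\zeta)|\lesssim(1+|x|)^{-2\lambda}(1+\rho)^{2|\lambda|}e^{-\rho^2/4}\lesssim H_1(x,y).
\]

\noindent\textbf{Step 2: invariance of $\mathcal A$.}
Let $F\in\mathcal A$. By Lemma~\ref{lem:H}(a), the quantity $H_1(\re z,\re\zeta)$ changes by a bounded factor when $z$ or $\zeta$ moves by at most $2$. Cauchy's inequality on circles of radius $1$, together with \eqref{strip} for $h+1$, thus shows that $\partial_zF,\partial_\zeta F\in\mathcal A$. It remains to consider the entire function
\[
\widetilde F(z,\zeta)=\frac{F(z,\zeta)-F(-z,\zeta)}z .
\]
For $|z|\ge1$ it satisfies \eqref{strip}, because $H_1$ is even in its first variable. For $|z|<1$ and $|\im\zeta|\le h$ the maximum principle gives
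\[
|\widetilde F(z,\zeta)|\le2\max_{|z'|=1}|F(z',\zeta)|\lesssim H_1(\re z,\re\zeta).
\]
Hence the Dunkl derivative $\partial_zF+\lambda\widetilde F$ belongs to $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ker}]
Let $q\in\{1,2\}$ and $\rho=\rho(x,y)>0$. The growth estimate \eqref{gr} follows from \eqref{key} and Lemma~\ref{lem:H}(c) with $k=0$.

To prove \eqref{sm}, suppose that $\delta=|x-x'|+|y-y'|\le\rho/2$, and put $(x_\theta,y_\theta)=(1-\theta)(x,y)+\theta(x',y')$ for $0\le\theta\le1$. The gradient bound in \eqref{key} gives
\[
\sup_{v\in\Omega}\big|Q_r^M(x+rv,y)-Q_r^M(x'+rv,y')\big|\lesssim\delta\int_0^1r^{-1}H_r(x_\theta,y_\theta)\,d\theta .
\]
The number $\rho_\theta=\rho(x_\theta,y_\theta)$ lies in $[\rho/2,3\rho/2]$, and $|x_\theta-x|\le\rho/2$. Thus $V(x_\theta,\rho_\theta)\simeq V(x,\rho)$, by the definition of $V$. Minkowski's inequality and Lemma~\ref{lem:H}(c) with $k=1$ now yield
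\[
\|\K_M(x,y)-\K_M(x',y')\|_{\B_q}\lesssim\delta\int_0^1\frac{d\theta}{\rho_\theta\,V(x_\theta,\rho_\theta)}\simeq\frac{\delta}{\rho\,V(x,\rho)} .\qedhere
\]
\end{proof}

\end{document}
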